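\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,total={5.8in,8.6in}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\dd}{\mathrm{d}}

\title{On the Universality of Zeta-Functions of Anosov Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove Voronin's universality theorem for the Ruelle zeta-function of every torsion-free, strongly irreducible projective Anosov group with simple Zariski closure. This covers all Hitchin representations and all Zariski dense convex cocompact hyperbolic manifolds, of finite or infinite volume. No arithmeticity and no linear independence of the lengths is assumed. For Zariski dense Borel Anosov subgroups of $\SL_d(\R)$ we also prove joint universality for the zeta-functions attached to different length functions.

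\medskip\noindent
MSC 2020: 11M36, 11M41, 22E40, 37C30
\end{abstract}

\section{Introduction and Statement of the Main Results}

Write $s=\sigma+it$. Let $\Gamma$ be a finitely generated torsion-free subgroup of $\SL_d(\R)$, $d\geq2$, and let $\cP$ be the set of its primitive conjugacy classes. The Ruelle zeta-function \cite{Ru} of a length function $\ell:\cP\to(0,\infty)$ is the Euler product
$$
\zeta(s;\ell)=\prod_{\gamma\in\cP}\left(1-e^{-s\ell(\gamma)}\right)^{-1}.
$$
The basic choice is $\ell=\log\lambda_1$, where $\lambda_1(\gamma)\geq\dots\geq\lambda_d(\gamma)$ are the moduli of the eigenvalues of $\gamma$. For convex cocompact $\Gamma\subset\mathrm{SO}_0(d-1,1)$ these lengths are those of the closed geodesics of a hyperbolic manifold.

Voronin \cite{Vo} discovered that the vertical shifts of the Riemann zeta-function approximate every zero-free analytic function on a disc in the right half of the critical strip. A conjecture attributed to Linnik and Ibragimov predicts such behaviour for Dirichlet series which can be continued beyond their abscissa of absolute convergence and satisfy natural growth conditions; see \cite{Ma,St}.

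For zeta-functions of geometric origin little is known. Drungilas, Garunk\v{s}tis and Ka\v{c}\.{e}nas \cite{DGK} proved universality for the Selberg zeta-function of the modular group. Mishou \cite{Mi} obtained a joint version for principal congruence subgroups, and Hashimoto \cite{Ha} treated further arithmetic Fuchsian groups. These proofs rely on the description of the lengths by fundamental units of real quadratic fields, whose logarithms are linearly independent. In general there is no such description, and the lengths may have large multiplicities and satisfy linear relations. We know of no published universality theorem for a group of infinite covolume or in higher rank.

Here we settle the question for Anosov groups with simple Zariski closure. We do not prove that the lengths are independent. We use the generic elements of Prasad and Rapinchuk \cite{PR2} to split a positive proportion of them into sparse blocks which are independent of each other and of all remaining lengths, and we show that this suffices.

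We fix some notation. Let $|\gamma|$ be the word length with respect to a finite symmetric generating set, let $|\gamma|_\infty=\lim_k|\gamma^k|/k$, and let $\mu_1(\gamma)\geq\dots\geq\mu_d(\gamma)$ be the singular values. The group $\Gamma$ is \emph{projective Anosov} if, for some $c>0$,
$$
\mu_k(\gamma)/\mu_{k+1}(\gamma)\geq ce^{c|\gamma|},\qquad\gamma\in\Gamma,
$$
holds with $k=1$. It is \emph{Borel Anosov} if this holds for all $k<d$. By \cite{KLP,BPS} these are the notions introduced in \cite{La,GW}, and such groups are word hyperbolic. Since $\lambda_2\geq\lambda_1^{-1}$, they satisfy
\begin{equation}\label{displace}
\log\lambda_1(\gamma)\gg|\gamma|_\infty.
\end{equation}
For each length function considered below there are numbers $h>0$ (the \emph{entropy}) and $\theta\in[h/2,h)$ such that
\begin{equation}\label{pot}
\pi(x):=\#\{\gamma\in\cP:\ell(\gamma)\leq x\}=\mathrm{Li}\left(e^{hx}\right)+O\left(e^{\theta x}\right),\qquad x\to\infty;
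\end{equation}
see Lemma \ref{orbit}. We put
$$
\cD(\ell):=\left\{s\in\CC:\frac{h+\theta}{2}<\sigma<h\right\}.
$$
We call $\zeta(s;\ell_1),\dots,\zeta(s;\ell_n)$ \emph{jointly universal} if the following holds. For $j=1,\dots,n$, let $\cK_j\subset\cD(\ell_j)$ be compact with connected complement, and let $f_j$ be continuous and zero-free on $\cK_j$ and analytic in its interior. Then, for every $\varepsilon>0$,
$$
\liminf_{T\to\infty}\frac1T\,\mathrm{meas}\left\{\tau\in[T,2T]:\max_{j\leq n}\max_{s\in\cK_j}\left|\zeta(s+i\tau;\ell_j)-f_j(s)\right|<\varepsilon\right\}>0.
$$
For $n=1$ we say \emph{universal}.

\begin{theorem}\label{main1}
Let $\Gamma$ be projective Anosov. Suppose that the Lie algebra of its Zariski closure in $\SL_d(\R)$ is a simple real Lie algebra acting irreducibly on $\R^d$. Then $\zeta(s;\log\lambda_1)$ is universal.
\end{theorem}

The hypothesis holds for all torsion-free, Zariski dense, convex cocompact subgroups of $\mathrm{SO}_0(d-1,1)$, $d\geq3$, in particular for those of non-elementary Schottky surfaces and of strictly quasi-Fuchsian manifolds. It holds for all Hitchin representations, by \cite{La} and Guichard's classification of their Zariski closures (see \cite{Sa}). By \cite{Be1,Be2} it also holds for the holonomy groups in $\SL_d(\R)$ of closed strictly convex projective manifolds of dimension at least two.

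In higher rank one group carries many length functions. For $\bb=(b_1,\dots,b_d)\in\R^d$ with $b_1+\dots+b_d=0$, let
$$
\ell_{\bb}(\gamma):=\sum_{k=1}^db_k\log\lambda_k(\gamma),\qquad \bb^*:=(-b_d,\dots,-b_1).
$$
We call $\bb$ \emph{admissible} if $\ell_\bb\geq c\log\lambda_1$ on $\Gamma$ for some $c>0$, that is, if the linear form $\bb$ is positive on the limit cone of $\Gamma$.

\begin{theorem}\label{main2}
Let $\Gamma$ be Borel Anosov and Zariski dense in $\SL_d(\R)$. Let $\bb_1,\dots,\bb_n$ be admissible, and suppose that, for $i\neq j$, the vector $\bb_i$ is not a positive rational multiple of $\bb_j$ or of $\bb_j^*$. Assume that
\begin{itemize}
\item[{\rm(a)}] all $\bb_j$ have rational coordinates, or
\item[{\rm(b)}] all elements of $\Gamma$ have algebraic entries.
\end{itemize}
Then $\zeta(s;\ell_{\bb_1}),\dots,\zeta(s;\ell_{\bb_n})$ are jointly universal.
\end{theorem}

For example, the zeta-functions of the lengths $\log(\lambda_k/\lambda_{k+1})$, $k\leq d/2$, are jointly universal for every Zariski dense Hitchin representation. So are those of $\log(\lambda_1\cdots\lambda_k)$, $k\leq d/2$. Since $\ell_{\bb^*}(\gamma)=\ell_\bb(\gamma^{-1})$, we always have $\zeta(s;\ell_{\bb^*})=\zeta(s;\ell_\bb)$. Hence, for length functions of equal entropy, the condition on the pairs $\bb_i,\bb_j$ is also necessary.

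Section 2 collects the tools. In Section 3 we decompose the length spectrum and prove a criterion for universality. Section 4 combines the two, and Section 5 records some consequences and the cases which remain open.

\section{Preliminaries}

\begin{lemma}\label{orbit}
Let $\Gamma$ be as in Theorem \ref{main1} and $\ell=\log\lambda_1$, or let $\Gamma$ be Borel Anosov and Zariski dense and $\ell=\ell_\bb$ with $\bb$ admissible. Then \eqref{pot} holds. It also holds for each subgroup of finite index, with the same $h$ and possibly another $\theta$.
\end{lemma}

\begin{proof}
The first case is due to Delarue, Monclair and Sanders \cite[Theorem E]{DMS}, the second to Chow and Sarkar \cite{CS}. Subgroups of finite index inherit the hypotheses. The number $h$ is the topological entropy of a flow on a compact space with periods $\ell(\gamma)$. A subgroup of finite index corresponds to a finite cover of this flow, which has the same entropy.
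\end{proof}

Let $\Gamma_1$ be a normal subgroup of finite index in $\Gamma$ and let $\gamma_0\in\Gamma$. We denote by $\cP(\Gamma_1,\gamma_0)$ the set of $\gamma\in\cP$ such that $\gamma$ and $\gamma_0$ generate conjugate subgroups of $\Gamma/\Gamma_1$.

\begin{lemma}\label{cheb}
In the situation of Lemma \ref{orbit} there are $\kappa,\eta>0$ with
$$
\#\{\gamma\in\cP(\Gamma_1,\gamma_0):\ell(\gamma)\leq x\}=\kappa\,\mathrm{Li}\left(e^{hx}\right)+O\left(e^{(h-\eta)x}\right).
$$
\end{lemma}

\begin{proof}
Put $Q=\Gamma/\Gamma_1$. For a subgroup $C\subset Q$ let $\Gamma_C$ be its preimage, and let $\chi_C(\gamma)$ be the number of fixed points of $\gamma$ on $\Gamma/\Gamma_C$. Centralizers of non-trivial elements of $\Gamma$ are cyclic. So the primitive classes of $\Gamma_C$ correspond to the pairs consisting of some $\gamma\in\cP$ and an orbit of $\gamma$ on $\Gamma/\Gamma_C$, and an orbit of size $k$ gives a class of length $k\ell(\gamma)$. The orbits with $k\geq2$ contribute $O(e^{hx/2})$ classes of length at most $x$. Lemma \ref{orbit} therefore gives
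$$
\sum_{\gamma\in\cP,\ \ell(\gamma)\leq x}\chi_C(\gamma)=\mathrm{Li}\left(e^{hx}\right)+O\left(e^{(h-\eta)x}\right)
$$
for some $\eta>0$ and all $C$. Let $\mathcal{C}\subset Q$ be the set of generators of conjugates of $\langle\gamma_0\Gamma_1\rangle$. By Artin's induction theorem \cite[\S13.1]{Se}, its characteristic function is a rational combination $\sum_Ca_C\chi_C$. Averaging over $Q$ shows that $\kappa:=\sum_Ca_C=\#\mathcal{C}/\#Q>0$.
\end{proof}

Let $H$ be a connected, absolutely almost simple algebraic group over a finitely generated field $K$ of characteristic zero. A regular semisimple element of $H(K)$ lies in a unique maximal torus. It is called \emph{$K$-generic} if the image of $\mathrm{Gal}(\overline K/K)$ in the automorphism group of the character lattice of this torus contains the Weyl group.

\begin{lemma}\label{generic}
The $K$-generic elements of a finitely generated Zariski dense subgroup of $H(K)$ form a non-empty set which is open in the profinite topology.
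\end{lemma}

\begin{proof}
See Prasad and Rapinchuk \cite[Theorems 1 and 2]{PR2}.
\end{proof}

The next lemma extends the six exponentials theorem and is needed only for case (b) of Theorem \ref{main2}. The six exponentials theorem was brought into universality theory by Pa\'nkowski \cite{Pa}.

\begin{lemma}\label{six}
Let $\beta_1,\dots,\beta_m\in\CC$ be linearly independent over $\Q$. The vectors $z\in\CC^m$ with $\beta_1z_1+\dots+\beta_mz_m=0$ for which all $e^{z_k}$ are algebraic form a $\Q$-vector space of finite dimension.
\end{lemma}

\begin{proof}
This is Emsalem's consequence of Waldschmidt's linear subgroup theorem; see \cite[Chapter 11]{Wa}.
\end{proof}

\begin{lemma}\label{height}
Let $K\subset\CC$ be a finitely generated field with $\Gamma\subset\SL_d(K)$, and let $D\geq1$. There are constants $A,C$ such that every extension $K'/K$ of degree at most $D$ contains at most $C(1+x)^A$ eigenvalues of elements $\gamma\in\Gamma$ with $|\gamma|_\infty\leq x$.
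\end{lemma}

\begin{proof}
The field $K$ is finite over a purely transcendental field $F=\Q(y_1,\dots,y_m)$. Put $D'=D[K:F]$. Choose $0\neq f\in\Z[y_1,\dots,y_m]$ such that the entries of the generators of $\Gamma$ are integral over $R=\Z[y_1,\dots,y_m,1/f]$. Then all eigenvalues of elements of $\Gamma$, and their inverses, are integral over $R$.

Let $S$ consist of the following absolute values on $F$: the one induced from $\CC$, the absolute value $e^{\deg}$ given by the total degree, and $e^{-\mathrm{ord}_p}$ for each prime factor $p$ of $f$ in $\Z[y_1,\dots,y_m]$. Let $S'$ be the set of their extensions to $K'$, so that $\#S'\leq A:=D'\#S$. The entries of the generators are bounded at all $w\in S'$ by a constant $C_0\geq1$ which is independent of $K'$. An eigenvalue $z\in K'$ of $\gamma$ thus satisfies $|z|_w^k\leq d(dC_0)^{|\gamma^k|}$ for all $k\in\Z$. Hence
\begin{equation}\label{cube}
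\big|\log|z|_w\big|\leq|\gamma|_\infty\log(dC_0),\qquad w\in S'.
\end{equation}

Suppose that $z,z'\in K'$ are eigenvalues with $|\log|z/z'|_w|<1/D'$ for all $w\in S'$. The coefficients of the minimal polynomial of $z/z'$ over $F$ lie in $R$, which is integrally closed. Their non-archimedean absolute values from $S$ are less than $e$, and so at most $1$. They are therefore rational integers, and their modulus is at most $2^{D'}e$. So $z/z'$ is a root of one of finitely many polynomials, which do not depend on $K'$. The lemma follows on dividing the cube \eqref{cube} into $O((1+x)^A)$ cubes of side $1/(2D')$.
\end{proof}

The following approximation needs no separation of the lengths. Its proof is a variant of Gallagher's lemma \cite{Ga}. We write
$$
L_y(s;\ell):=\sum_{\ell(\gamma)\leq y}\ \sum_{k\geq1}\frac{e^{-sk\ell(\gamma)}}{k}.
$$

\begin{lemma}\label{mean}
Assume \eqref{pot}. Then $\log\zeta(s;\ell)$ continues analytically to the region $\sigma>\theta$, $t>0$. If $U$ is a bounded open rectangle with $\overline U\subset\cD(\ell)$, then
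$$
\lim_{y\to\infty}\limsup_{T\to\infty}\frac1T\int_T^{2T}\big\|\log\zeta(\cdot+i\tau;\ell)-L_y(\cdot+i\tau;\ell)\big\|_{L^2(U)}^2\,\dd\tau=0.
$$
\end{lemma}

\begin{proof}
Let $y\geq1$, and let $\nu$ be the restriction of the signed measure $\dd\pi(u)-e^{hu}\dd u/u$ to $(y,\infty)$. For $\sigma>h$ we have
$$
\log\zeta(s;\ell)-L_y(s;\ell)=\sum_{\ell(\gamma)>y}\sum_{k\geq2}\frac{e^{-sk\ell(\gamma)}}{k}+\int_y^\infty\frac{e^{(h-s)u}}{u}\,\dd u+J(s),
$$
where $J(s)=\int e^{-su}\dd\nu(u)$. The first term converges absolutely for $\sigma>h/2$. As $y\to\infty$ it tends to zero, uniformly on all shifts of $U$. Rotating the path of integration to $y-i[0,\infty)$ continues the second term to $t>0$ and bounds it by $e^{(h-\sigma)y}/t$. By \eqref{pot} and partial integration, $J$ is analytic for $\sigma>\theta$.

It remains to estimate $J$ for $\sigma$ in a compact subinterval of $((h+\theta)/2,h)$. Let $T$ be large, $\delta=1/(4T)$ and $\Delta(x)=\nu((x-\delta,x])$. Then $\Delta(x)\ll e^{\theta x}$ and
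$$
\int_\R\Delta(x)e^{-sx}\,\dd x=\frac{1-e^{-s\delta}}{s}J(s),
$$
first for $\sigma>h$ and then by continuation for $\sigma>\theta$. For $|t|\leq3T$ we have $|s\delta|\leq1$, so the factor in front of $J(s)$ has modulus at least $\delta/4$. Plancherel's theorem yields
\begin{align*}
\delta^2\int_{-3T}^{3T}|J(\sigma+it)|^2\,\dd t
&\ll\int_\R|\Delta(x)|e^{(\theta-2\sigma)x}\,\dd x\\
&\leq\delta\int e^{(\theta-2\sigma)u}\,\dd|\nu|(u)\ll\delta e^{(h+\theta-2\sigma)y},
\end{align*}
because $|\nu|([u,u+1])\ll e^{hu}$. We divide by $\delta$ and integrate over $\sigma$.
\end{proof}

For a bounded open rectangle $U$ let $\cH(U)$ be the closure of the polynomials in $L^2(U)$. For $u\in\cH(U)$ put
$$
\widehat u(z):=\iint_Ue^{-sz}\,\overline{u(s)}\,\dd\sigma\,\dd t.
$$
We need large values of $\widehat u$ on whole intervals, as in the work of Lee, Nakamura and Pa\'nkowski \cite{LNP}.

\begin{lemma}\label{large}
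Let $U\subset\{\sigma<\sigma^*\}$, $0\neq u\in\cH(U)$ and $\varepsilon>0$. There are arbitrarily large $x_0$ such that
$$
|\widehat u(x)|\geq\tfrac12e^{-(\sigma^*+\varepsilon)x_0}\qquad\text{for}\quad x_0\leq x\leq x_0+e^{-3\varepsilon x_0}.
$$
\end{lemma}

\begin{proof}
The function $\widehat u$ is entire and of exponential type. It is not identically zero, since $u$ is not orthogonal to all polynomials. Let $\beta=\limsup_{x\to\infty}x^{-1}\log|\widehat u(x)|$. For $z$ to the left of $U$ we have
$$
\int_0^\infty\widehat u(x)e^{zx}\,\dd x=\iint_U\frac{\overline{u(s)}}{s-z}\,\dd\sigma\,\dd t.
$$
The left side is analytic for $\Re z<-\beta$. The right side is analytic outside $\overline U$ and vanishes at infinity. If $\beta<-\sigma^*$, together they would define an entire function vanishing at infinity, which forces $\widehat u=0$. Hence $\beta\geq-\sigma^*$.

The function $g(z)=e^{-(\beta+\varepsilon)z}\widehat u(z)$ is bounded on $[0,\infty)$ and is $O(e^{C|z|})$ for some $C$. The Phragm\'en--Lindel\"of principle, applied to $g(z)e^{\pm iCz}$ in the first and fourth quadrant, gives $g(z)\ll e^{C|\Im z|}$ for $\Re z\geq0$. By Cauchy's estimate, $\widehat u'(x)\ll e^{(\beta+\varepsilon)x}$ for $x\geq1$. Now take a large $x_0$ with $|\widehat u(x_0)|\geq e^{(\beta-\varepsilon)x_0}$. On the stated interval $\widehat u$ varies by only $O(e^{(\beta-2\varepsilon)x_0})$.
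\end{proof}

The last lemma is the separation and rounding argument of Pechersky, Good and Bagchi (see \cite{Ba,Go} and \cite[Chapter 5]{St}), stated for summands which need not be rotation invariant.

\begin{lemma}\label{support}
Let $Y_1,Y_2,\dots$ be independent random vectors of mean zero in a separable Hilbert space $\cH$, with $\|Y_v\|\leq r_v$ and $\sum_vr_v^2<\infty$. Suppose that
$$
\sum_v\EE\,|\Re\langle Y_v,u\rangle|=\infty\qquad\text{for every }u\neq0.
$$
Then $\sum_vY_v$ lies in any given open ball with positive probability.
\end{lemma}

\begin{proof}
Let $g\in\cH$ and $\varepsilon>0$, and choose $V$ with $\sum_{v>V}r_v^2<\varepsilon^2$. Let $S_v$ be the support of $Y_v$ and $C_v$ its convex hull. Since $0\in\overline{C_v}$, the closure of $\bigcup_{W>V}\sum_{V<v\leq W}C_v$ is convex. As $Y_v$ has mean zero,
$$
\sup_{x\in S_v}\Re\langle x,u\rangle\geq\tfrac12\,\EE\,|\Re\langle Y_v,u\rangle|.
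$$
So this closed convex set lies in no half-space, and it equals $\cH$.

Fix $x_v\in S_v$ for $v\leq V$. Choose $W$ and $c_v\in C_v$ with
$$
\Big\|g-\sum_{v\leq V}x_v-\sum_{V<v\leq W}c_v\Big\|<\varepsilon.
$$
For $V<v\leq W$, pick $x_v\in S_v$ independently at random with mean $c_v$. Then $\EE\|\sum(x_v-c_v)\|^2<\varepsilon^2$. Hence some choice satisfies $\|g-\sum_{v\leq W}x_v\|<2\varepsilon$. For this choice the events $\|\sum_{v\leq W}(Y_v-x_v)\|<\varepsilon$ and $\|\sum_{v>W}Y_v\|<\varepsilon$ are independent and have positive probability. Together they imply $\|g-\sum_vY_v\|<4\varepsilon$.
\end{proof}

\section{Two Auxiliary Theorems}

For $\gamma\in\Gamma$ let $\cL(\gamma)\subset\R$ be the $\Q$-span of $\log\lambda_1(\gamma),\dots,\log\lambda_d(\gamma)$. Prasad and Rapinchuk \cite{PR1} used the irreducibility of generic tori to control multiplicative relations between eigenvalues. We apply their idea to the whole length spectrum at once.

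\begin{theorem}\label{blocks}
Let $\Gamma$ be as in Theorem \ref{main1}. There are a partition $\cP=\cP_0\cup\cP_1\cup\cP_2\cup\dots$, a set $\cP(\Gamma_1,\gamma_0)$ as in Lemma \ref{cheb}, and constants $A,C$ with the following properties.
\begin{itemize}
\item[{\rm(1)}] The sum of the spaces $\cL_v:=\sum_{\gamma\in\cP_v}\cL(\gamma)$, $v\geq0$, is direct.
\item[{\rm(2)}] For each $v\geq1$ and $x\geq0$, the elements $\gamma\in\cP_v$ with $|\gamma|_\infty\leq x$ have altogether at most $C(1+x)^A$ distinct eigenvalues.
\item[{\rm(3)}] The set $\cP(\Gamma_1,\gamma_0)$ is disjoint from $\cP_0$.
\item[{\rm(4)}] Suppose that $\Gamma$ is Borel Anosov and Zariski dense, and let $\gamma\in\cP(\Gamma_1,\gamma_0)$. Then $\dim\cL(\gamma)=d-1$. If $\gamma'\in\cP$ and $\cL(\gamma)\cap\cL(\gamma')\neq0$, there are a rational $q>0$ and a choice of sign such that $\lambda_k(\gamma')=\lambda_k(\gamma^{\pm1})^q$ for all $k$.
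\end{itemize}
\end{theorem}

\begin{proof}
Let $G$ be the identity component of the Zariski closure of $\Gamma$ in $\SL_d(\CC)$. Its Lie algebra is either a simple complex Lie algebra $\mathfrak h=\overline{\mathfrak h}$, or a sum $\mathfrak h\oplus\overline{\mathfrak h}$ of two complex conjugate simple ideals. Let $r$ be the rank of $\mathfrak h$, let $H$ be its adjoint group, and let $p:G\to H$ be the adjoint action on $\mathfrak h$. Choose a finitely generated field $K\subset\CC$ which is stable under complex conjugation and contains the entries of $\Gamma$ and of a basis of $\mathfrak h$. Then $H$ is defined over $K$, and $p(\Gamma\cap G)$ is a finitely generated Zariski dense subgroup of $H(K)$.

Let $\overline K$ be the algebraic closure of $K$ in $\CC$, and put
$$
\cG:=\mathrm{Gal}(\overline K/K),\qquad\cM:=\overline K^{\times}\otimes_\Z\Q.
$$
Thus $\cM$ is $\overline K^\times$ modulo roots of unity. We write it additively and denote the class of $z$ by $[z]$. All orbits of $\cG$ on $\cM$ are finite. By Maschke's theorem, $\cM$ is the direct sum of its isotypic components $\cM[V]$, where $V$ runs through countably many irreducible rational representations of $\cG$ with finite image. Complex conjugation normalizes $\cG$. So it maps $\cM[V]$ onto a component $\cM[\overline V]$ with $\dim\overline V=\dim V$. Enumerate the distinct spaces $\cM[V]+\cM[\overline V]$ with $\dim V=r$ as $\cM_1,\cM_2,\dots$, and let $\cM_0$ be the sum of all other components. Then
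\begin{equation}\label{direct}
\cM=\cM_0\oplus\cM_1\oplus\cM_2\oplus\cdots.
\end{equation}

For an invertible matrix $g$ over $K$ let $E(g)\subset\cM$ be the span of the classes of its eigenvalues. This is a $\cG$-module, and $E(g^k)=E(g)$ for $k\geq1$. Let $\gamma\in\Gamma$ and choose $k\geq1$ with $\gamma^k\in G$. Since $G$ is semisimple, its roots and the weights of a faithful representation span the same rational vector space. Therefore
$$
E(\gamma)=E'(\gamma)+\overline{E'(\gamma)},\qquad\text{where}\quad E'(\gamma):=E\big(p(\gamma^k)\big),\quad\dim E'(\gamma)\leq r.
$$
Call $\gamma$ \emph{good} if $E'(\gamma)$ is irreducible of dimension $r$. In this case $E(\gamma)\subset\cM_v$ for some $v\geq1$. Otherwise every irreducible constituent of $E'(\gamma)$ has dimension less than $r$, and $E(\gamma)\subset\cM_0$. For $\gamma\neq1$ we have $E(\gamma)\neq0$, as $\lambda_1(\gamma)>1$. So the sets
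$$
\cP_v:=\{\gamma\in\cP:E(\gamma)\subset\cM_v\}
$$
form a partition of $\cP$.

\emph{Proof of (1).} If $z$ is an eigenvalue of $\gamma$, then so is $\overline z$, and $[\,|z|\,]\in E(\gamma)$. The map $x\mapsto[e^x]$ is $\Q$-linear and injective on $\sum_v\cL_v$, and it sends $\cL_v$ into $\cM_v$. Now use \eqref{direct}.

\emph{Proof of (2).} Let $v\geq1$, and let $K_v$ be the fixed field of the kernel of the action of $\cG$ on $\cM_v$. The orders of the finite subgroups of $\mathrm{GL}_{2r}(\Q)$ are bounded, so $[K_v:K]$ is bounded independently of $v$. Let $z$ be an eigenvalue of some $\gamma\in\cP_v$, and let $\phi\in\cG$ fix $K_v$. Then $\phi(z)/z$ is a root of unity, of degree at most $d!$ over $K$. As $K$ is finitely generated, there are only finitely many such roots of unity. Let $N$ be a common multiple of their orders. Then $z^N\in K_v$. Since $z^N$ is an eigenvalue of $\gamma^N$ and $|\gamma^N|_\infty=N|\gamma|_\infty$, Lemma \ref{height} gives (2).

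\emph{Proof of (3).} By Lemma \ref{generic} there are $\gamma_0\in\Gamma\cap G$ and a normal subgroup $\Gamma_1\subset\Gamma\cap G$ of finite index in $\Gamma$ such that $p(\gamma)$ is $K$-generic for all $\gamma\in\gamma_0\Gamma_1$. For such $\gamma$, let $X$ be the rational character space of the maximal torus containing $p(\gamma)$. The Weyl group acts irreducibly on $X$, and hence so does $\cG$. Evaluation at $p(\gamma)$ is a surjective map of $\cG$-modules $X\to E'(\gamma)\neq0$. It is thus an isomorphism, and $\gamma$ is good. Every $\gamma\in\cP(\Gamma_1,\gamma_0)$ has a positive power which is conjugate to an element of $\gamma_0\Gamma_1$. Taking powers and conjugates does not change $E(\gamma)$, so (3) follows.

\emph{Proof of (4).} Now $G=\SL_d$, $r=d-1$ and $E=E'$. The eigenvalues of a non-trivial element of $\Gamma$ have distinct moduli and are therefore real. By the proof of (3), $E(\gamma)$ is irreducible of dimension $d-1$, and the image $W$ of $\cG$ in $\mathrm{GL}(E(\gamma))$ has at least $d!$ elements. Since $W$ permutes the vectors $e_k=[\lambda_k(\gamma)]$, which span $E(\gamma)$, it is their full permutation group. Also $\dim\cL(\gamma)=d-1$.

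If $\cL(\gamma)\cap\cL(\gamma')\neq0$, then $E(\gamma)\subset E(\gamma')$ by irreducibility. Equality holds because $\dim E(\gamma')\leq d-1$. So $W$ is also the full permutation group of the vectors $e_k'=[\lambda_k(\gamma')]$. In both descriptions the transpositions are exactly the reflections in $W$. An automorphism of $S_d$ which preserves transpositions is inner, and the standard representation of $S_d$ is absolutely irreducible. By Schur's lemma, $e_k'=q'e_{\varpi(k)}$ for some $q'\in\Q^\times$ and $\varpi\in S_d$. In other words, $\log\lambda_k(\gamma')=q'\log\lambda_{\varpi(k)}(\gamma)$. Both sequences of moduli decrease strictly. Hence $\varpi$ is the identity if $q'>0$, and $\varpi(k)=d+1-k$ if $q'<0$. We take $q=|q'|$.
\end{proof}

The second theorem is purely analytic. In it $\cP$ may be any countable set.

\begin{theorem}\label{criterion}
Let $\ell_1,\dots,\ell_n:\cP\to(0,\infty)$ satisfy \eqref{pot} with constants $h_j,\theta_j$. Suppose that there are a partition $\cP=\cP_0\cup\cP_1\cup\dots$ and a set $\cP^*\subset\cP\setminus\cP_0$ such that the sets $\mathcal S_v:=\ell_1(\cP_v)\cup\dots\cup\ell_n(\cP_v)$ and $\cP^*$ have the following properties.
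\begin{itemize}
\item[{\rm(i)}] The sum of the $\Q$-spans $\Lambda_v$ of $\mathcal S_v$, $v\geq0$, is direct.
\item[{\rm(ii)}] For some $A$ we have $\#(\mathcal S_v\cap[0,x])\ll(1+x)^A$, uniformly in $v\geq1$.
\item[{\rm(iii)}] For each $j$ there are $\kappa,\eta>0$ with
$$
\#\{\gamma\in\cP^*:\ell_j(\gamma)\leq x\}=\kappa\,\mathrm{Li}\left(e^{h_jx}\right)+O\left(e^{(h_j-\eta)x}\right).
$$
\item[{\rm(iv)}] If $i\neq j$, $\gamma\in\cP^*$ and $\gamma'\in\cP$, then $\ell_i(\gamma)\neq\ell_j(\gamma')$.
\end{itemize}
Then $\zeta(s;\ell_1),\dots,\zeta(s;\ell_n)$ are jointly universal.
\end{theorem}

\begin{proof}
We use a random model in the manner of Bagchi \cite{Ba}. Given the sets $\cK_j$, choose bounded open rectangles $U_j\supset\cK_j$ whose closures lie in strips $\sigma_j\leq\sigma<\sigma_j^*$, where $(h_j+\theta_j)/2<\sigma_j<\sigma_j^*<h_j$. Let $\cH=\cH(U_1)\oplus\dots\oplus\cH(U_n)$.

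Let $\Omega$ be the compact group of characters of the discrete group $\Lambda=\bigoplus_v\Lambda_v\subset\R$, with its Haar probability measure. The functions $\omega\mapsto\omega(x)$, $x\in\Lambda$, are orthonormal. By (i), the restrictions of $\omega$ to the groups $\Lambda_v$ are independent, and the sets $\mathcal S_v$ are pairwise disjoint.

Let $m_j(x)$ be the number of $\gamma\in\cP$ with $\ell_j(\gamma)=x$. From \eqref{pot} we get $m_j(x)\ll e^{\theta_jx}$. So for some $\varepsilon_0>0$ and all $j$,
\begin{equation}\label{square}
\sum_xm_j(x)^2e^{(\varepsilon_0-2\sigma_j)x}\ll\sum_{\gamma\in\cP}e^{(\theta_j+\varepsilon_0-2\sigma_j)\ell_j(\gamma)}<\infty.
\end{equation}
Define the $\cH$-valued random variable
\begin{equation}\label{model}
X(\omega):=\left(\sum_xm_j(x)\sum_{k\geq1}\frac{\omega(kx)}{k}e^{-skx}\right)_{1\leq j\leq n}.
\end{equation}
The terms with $k\geq2$ converge absolutely, because $2\sigma_j>h_j$. The terms with $k=1$ are orthogonal, and by \eqref{square} they converge unconditionally in $L^2(\Omega;\cH)$. Let $X_v$ be the part of \eqref{model} with $x\in\mathcal S_v$. Then $X=\sum_{v\geq0}X_v$, and the $X_v$ are independent and have mean zero.

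We check that Lemma \ref{support} applies to $X_1,X_2,\dots$. By (ii), for every $\varepsilon>0$,
\begin{equation}\label{sparse}
\sum_{x\in\mathcal S_v}e^{-\varepsilon x}\ll_\varepsilon1\qquad\text{uniformly in }v\geq1.
\end{equation}
The lengths are bounded away from zero, so the Cauchy--Schwarz inequality gives
$$
\|X_v\|^2\ll\sum_j\Big(\sum_{x\in\mathcal S_v}m_j(x)e^{-\sigma_jx}\Big)^2\ll\sum_j\sum_{x\in\mathcal S_v}m_j(x)^2e^{(\varepsilon_0-2\sigma_j)x}.
$$
By \eqref{square} these bounds are summable over $v\geq1$.

Next let $u=(u_1,\dots,u_n)\in\cH$ and fix $j$ with $u_j\neq0$. Up to errors whose sum over $v$ is absolutely bounded, $\Re\langle X_v,u\rangle$ equals
$$
\xi_v:=\Re\sum_{x\in\mathcal S_v}\omega(x)\sum_{i=1}^nm_i(x)\widehat u_i(x).
$$
If $x\in\ell_j(\cP_v\cap\cP^*)$, then $m_i(x)=0$ for $i\neq j$ by (iv). All elements of $\mathcal S_v$ are positive, so orthogonality gives
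$$
\EE|\xi_v|\geq\left|\EE\big(\xi_v\,\overline{\omega(x)}\big)\right|=\tfrac12m_j(x)|\widehat u_j(x)|.
$$
This holds whatever linear relations there are within $\mathcal S_v$. We multiply by $e^{-\varepsilon x}$, sum over these $x$ and over $v$, and use \eqref{sparse}. The result is
\begin{equation}\label{diverge}
\sum_{v\geq1}\EE|\xi_v|\gg_\varepsilon\sum_{\gamma\in\cP^*}e^{-\varepsilon\ell_j(\gamma)}\left|\widehat u_j(\ell_j(\gamma))\right|.
\end{equation}
Choose $\varepsilon$ with $3\varepsilon<\eta$ and $5\varepsilon<h_j-\sigma_j^*$, and take a large $x_0$ from Lemma \ref{large}. By (iii), the number of $\gamma\in\cP^*$ with $x_0\leq\ell_j(\gamma)\leq x_0+e^{-3\varepsilon x_0}$ is $\gg e^{(h_j-3\varepsilon)x_0}/x_0$. These $\gamma$ contribute
$$
\gg e^{(h_j-\sigma_j^*-5\varepsilon)x_0}/x_0
$$
to the right side of \eqref{diverge}, which is therefore infinite.

By Lemma \ref{support}, $\sum_{v\geq1}X_v$ lies in every open ball of $\cH$ with positive probability. Since $X_0$ is independent of this sum, the same is true of $X$.

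We now pass to the shifts. Let $g=(g_1,\dots,g_n)$ be a vector of polynomials, let $\delta>0$, and let $\alpha>0$ be the probability that $\|X-g\|<\delta$. Put
$$
F_\tau:=\big(\log\zeta(\cdot+i\tau;\ell_j)\big)_{j\leq n},\qquad\omega_\tau(x):=e^{-i\tau x},
$$
and let $X^{(y)}$ be the part of \eqref{model} with $x\leq y$. It is continuous on $\Omega$, and $X^{(y)}(\omega_\tau)=(L_y(\cdot+i\tau;\ell_j))_{j\leq n}$. Fix $y$ so large that $\|X-X^{(y)}\|\geq\delta$ has probability less than $\alpha/3$ and, by Lemma \ref{mean},
$$
\limsup_{T\to\infty}\frac1T\,\mathrm{meas}\left\{\tau\in[T,2T]:\|F_\tau-X^{(y)}(\omega_\tau)\|\geq\delta\right\}<\frac\alpha3.
$$
By Weyl's criterion the points $\omega_\tau$, $\tau\in[T,2T]$, become equidistributed in $\Omega$. The open set $\{\|X^{(y)}-g\|<2\delta\}$ has measure at least $2\alpha/3$. Consequently,
\begin{equation}\label{logs}
\liminf_{T\to\infty}\frac1T\,\mathrm{meas}\left\{\tau\in[T,2T]:\|F_\tau-g\|<3\delta\right\}\geq\frac\alpha3.
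\end{equation}

Finally, since $\cK_j$ has connected complement, $f_j$ has a logarithm which is continuous on $\cK_j$ and analytic in the interior. By Mergelyan's theorem we can choose $g_j$ with $|e^{g_j}-f_j|$ as small as we like on $\cK_j$. For analytic functions the maximum on $\cK_j$ is bounded by a constant times the norm in $L^2(U_j)$. So \eqref{logs}, with $\delta$ sufficiently small, proves the theorem.
\end{proof}

\section{Proofs of Theorem \ref{main1} and Theorem \ref{main2}}

\begin{proof}[Proof of Theorem \ref{main1}]
We apply Theorem \ref{criterion} with $n=1$, $\ell_1=\log\lambda_1$, the partition from Theorem \ref{blocks} and $\cP^*=\cP(\Gamma_1,\gamma_0)$. Lemma \ref{orbit} gives \eqref{pot}, and $\cP^*\cap\cP_0=\emptyset$ by part (3) of Theorem \ref{blocks}. Condition (i) follows from part (1), and (ii) from part (2) together with \eqref{displace}. Condition (iii) is Lemma \ref{cheb}, and (iv) is void.
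\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Write $\ell_j=\ell_{\bb_j}$ and $\bb_j=(b_{j1},\dots,b_{jd})$. The group $\Gamma$ satisfies the hypothesis of Theorem \ref{main1}, so Theorem \ref{blocks} applies, and each $\ell_j$ satisfies \eqref{pot} by Lemma \ref{orbit}. Let $B\subset\R$ be the $\Q$-span of all $b_{jk}$, and consider the multiplication map
$$
\Phi:B\otimes_\Q\bigoplus_{v\geq0}\cL_v\longrightarrow\R.
$$
In case (a) we have $B=\Q$, and $\Phi$ is injective. In case (b) the spaces $\cL_v$ consist of logarithms of algebraic numbers. Lemma \ref{six}, applied to a basis of $B$, then shows that $\ker\Phi$ has finite dimension. In both cases there is a finite set $I\ni0$ with
\begin{equation}\label{kernel}
\ker\Phi\subset\bigoplus_{v\in I}B\otimes\cL_v.
\end{equation}
We merge the sets $\cP_v$, $v\in I$, into one set $\cP_0'$, keep the other sets $\cP_v$, and put $\cP^*=\cP(\Gamma_1,\gamma_0)\setminus\cP_0'$. Let us verify the conditions of Theorem \ref{criterion} for this partition.

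For $\gamma\in\cP_v$ we have $\ell_j(\gamma)=\Phi(t_j(\gamma))$, where
$$
t_j(\gamma):=\sum_{k=1}^db_{jk}\otimes\log\lambda_k(\gamma)\in B\otimes\cL(\gamma)\subset B\otimes\cL_v.
$$
Hence \eqref{kernel} implies (i). Admissibility and \eqref{displace} give $|\gamma|_\infty\ll\ell_j(\gamma)$, and $\ell_j(\gamma)$ is determined by the $d$ eigenvalues of $\gamma$. So (ii) follows from part (2) of Theorem \ref{blocks}, with exponent $dA$.

By the same bound, each of the finitely many sets $\cP_v$ with $0\neq v\in I$ contains only $O(x^{dA}e^{\theta_jx})$ elements with $\ell_j(\gamma)\leq x$. Here we use that the multiplicity of a length at most $x$ is $O(e^{\theta_jx})$. Thus (iii) follows from Lemma \ref{cheb} and part (3) of Theorem \ref{blocks}.

For (iv), suppose that $\ell_i(\gamma)=\ell_j(\gamma')$ with $\gamma\in\cP^*$ and $\gamma'\in\cP$. By (i), both lie in the same set $\cP_v$ with $v\notin I$. By \eqref{kernel} we get $t_i(\gamma)=t_j(\gamma')\neq0$, so $\cL(\gamma)\cap\cL(\gamma')\neq0$. Part (4) of Theorem \ref{blocks} now yields
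$$
\sum_{k=1}^d\left(b_{ik}-qb_k'\right)\otimes\log\lambda_k(\gamma)=0,
$$
where $q>0$ is rational and $\bb'=(b_1',\dots,b_d')$ is $\bb_j$ or $\bb_j^*$. Since $\dim\cL(\gamma)=d-1$, every rational relation between the $\log\lambda_k(\gamma)$ is a multiple of $\sum_k\log\lambda_k(\gamma)=0$. So all coordinates of $\bb_i-q\bb'$ are equal. Their sum is zero, hence $\bb_i=q\bb'$. By hypothesis this forces $i=j$.
\end{proof}

\section{Concluding Remarks}

The usual consequences of universality follow. Let $\zeta(s)$ be one of the functions in Theorem \ref{main1} or \ref{main2}, and let $(h+\theta)/2<\sigma<h$. By Cauchy's formula the curve
$$
t\longmapsto\left(\zeta(\sigma+it),\zeta'(\sigma+it),\dots,\zeta^{(N)}(\sigma+it)\right)
$$
is dense in $\CC^{N+1}$. We may also apply Rouch\'e's theorem to the targets $a+(s-s_0)$ and $1+(s-s_0)^{k+1}$ on a small disc. It shows that every open substrip of $\cD(\ell)$ contains $\gg T$ solutions of $\zeta(s)=a$, and $\gg T$ zeros of $\zeta^{(k)}$, with $0<t\leq T$. This holds for all $a\neq0$, $k\geq1$ and large $T$, although $\zeta$ itself has no non-real zeros in $\cD(\ell)$.

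For a hyperbolic manifold covered by Theorem \ref{main1}, the Selberg zeta-function $Z(s)$ is universal as well, provided that we take $\theta\geq h-1$. Indeed, $-\log Z(s)$ is obtained from $\log\zeta(s;\ell)$ by multiplying each term $e^{-sk\ell(\gamma)}/k$ by a factor $1+O(e^{-k\ell(\gamma)})$ which is independent of $s$. The difference converges absolutely for $\sigma>h-1$, and in Lemma \ref{mean} and Theorem \ref{criterion} it is treated like the terms with $k\geq2$.

Three questions are left open. The first is the true width of the strip of universality; ours depends on $\theta$, which is in general not explicit. The second concerns semisimple Zariski closures which are not simple. There one length can involve several unrelated Galois modules, and the proof of Theorem \ref{blocks} does not apply. The third is whether Theorem \ref{main2} holds for irrational $\bb_j$ when the entries of $\Gamma$ are transcendental. Our proof gives this whenever the map $\Phi$ has a finite-dimensional kernel.

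\end{document}
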